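\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Oc}{\mathcal O}
\newcommand{\val}[1]{\overline{#1}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\PS}{\mathsf{PSPACE}}

\title{Deciding periodicity of $b$-recognisable sets\\
in linear time, without minimisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Honkala's problem asks whether a finite automaton that reads integers in
base~$b$ accepts an ultimately periodic set. When the least significant digit
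comes first, Marsault solved it in time $O(bn)$ for minimal automata with $n$
states, hence in time $O(bn\log n)$ for deterministic ones. He asked whether
minimality or determinism could be dropped. We answer both questions. The
problem is solvable in time $O(bn)$ for every deterministic automaton, which is
optimal, and it is $\PS$-complete for nondeterministic automata.

We also treat the opposite order of digits. For minimal automata we lower the
known bound from $O(bn\log n)$ to $O(bn\,\alpha(n))$, where $\alpha$ is the
inverse Ackermann function. In every fixed dimension $d$, we decide in
polynomial time whether the subset of $\N^d$ accepted by a deterministic
automaton is definable in Presburger arithmetic.
\end{abstract}

\section{Introduction}

Throughout, $b\geq2$ is an integer, the \emph{base}, and
$A_b=\{0,\dots,b-1\}$ is the alphabet of digits. Writing integers in base~$b$
turns a subset of $\N$ into a language, and the subset is
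\emph{$b$-recognisable} when this language is regular. A set $S\subseteq\N$ is
\emph{ultimately periodic} (u.p.) if, for some $P\geq1$, we have
$x\in S\Leftrightarrow x+P\in S$ for all large $x$. Such a set is recognisable
in every base. By Cobham's theorem~\cite{Cob}, any other set fails to be
recognisable in at least one of any two multiplicatively independent bases. It
is therefore natural to try to detect ultimate periodicity from a single
automaton.

\begin{theorem*}[Honkala~\cite{Hon}]
There is an algorithm that takes an automaton over $A_b$ and tells whether the
set of integers it accepts is u.p.
\end{theorem*}

The fastest known algorithm assumes that the least significant digit is read
first (LSDF convention).

\begin{theorem*}[Marsault and Sakarovitch~\cite{MS}, Marsault~\cite{Mar}]
With LSDF convention, Honkala's problem is solvable in time $O(bn)$ for
\emph{minimal} deterministic automata with $n$ states.
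\end{theorem*}

An arbitrary deterministic automaton (DFA) must first be minimised, which takes
time $O(bn\log n)$ with Hopcroft's algorithm~\cite{Hop}. The conclusion
of~\cite{Mar} asks whether the hypothesis of minimality, or that of
determinism, can be removed. Our main result removes the first.

\begin{theorem}\label{t.main}
With LSDF convention, it is decidable in time $O(bn)$ whether an arbitrary DFA
over $A_b$ with $n$ states accepts an ultimately periodic set. Every
deterministic algorithm for this problem needs time $\Omega(bn)$.
\end{theorem}

The second hypothesis cannot be removed unless $\mathsf P=\PS$.

\begin{theorem}\label{t.nfa}
For every fixed base and either order of digits, it is $\PS$-complete to decide
whether a nondeterministic automaton (NFA) accepts an ultimately periodic set.
\end{theorem}

In~\cite{Mar}, minimality forces the relevant strongly connected components to
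be group automata, and the period is then read from their shape. Without
minimality that shape is lost. We look instead at the first few integers
accepted from one state of each terminal component. From them we rebuild the
group automata by string matching, and a backward traversal compares these
automata with the input.

\subsection*{On the order of digits}

Reversing a DFA may cost exponentially many states, so reading the most
significant digit first (MSDF convention) gives a different algorithmic
problem. Boigelot, Mainz, Marsault and Rigo~\cite{BMMR} solve it in time
$O(bn\log n)$. Their bound is no better on minimal automata, because they
compute an equivalence on states with the algorithm of B\'eal and
Crochemore~\cite{BC}. We show that it is much cheaper to verify a candidate for
this equivalence than to compute it in that way.

\begin{theorem}\label{t.msdf}
With MSDF convention, it is decidable in time $O(bn\,\alpha(n))$ whether a
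minimal DFA over $A_b$ with $n$ states accepts an ultimately periodic set.
\end{theorem}

\subsection*{Related work in the multidimensional setting}

An automaton over $A_b^d$ reads $d$ integers in parallel and accepts a subset
of $\N^d$. The role of u.p.\ sets is then played by the sets definable in
Presburger arithmetic, which are the rational subsets of $\N^d$~\cite{GS}.
Muchnik~\cite{Muc} proved that definability is decidable, with a
multiply exponential algorithm. Leroux~\cite{Ler05,Ler06} gave a polynomial
one, even for variable $d$. It relies on LSDF convention (see
\cite{Ler06} and the discussion in~\cite{BMMR}), and we know of no earlier
polynomial bound with MSDF convention for any $d\geq2$.

\begin{theorem}\label{t.dim}
Fix $d\geq1$, and consider the problem of deciding whether an automaton over
$A_b^d$ accepts a Presburger-definable set.
\begin{enumerate}
\item[(i)] For DFAs with MSDF convention, the problem is in $\NL$, hence
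solvable in polynomial time.
\item[(ii)] For NFAs, with any fixed base and either convention, it is
$\PS$-complete.
\end{enumerate}
\end{theorem}

Theorem~\ref{t.nfa} is the case $d=1$ of~(ii). The proof of~(i) starts from
Muchnik's criterion and, like the work of Durand and Rigo~\cite{DR}, considers
the blocks that occur infinitely often. The new ingredient is a polynomial
bound on the local periods.

\subsection*{Related work in non-standard numeration systems}

Honkala's problem was shown to be decidable for many linear numeration systems
in~\cite{BCFR}. Decidability for all regular abstract numeration systems
follows from the work of Durand~\cite{Dur} and Mitrofanov~\cite{Mit} on morphic
words. We consider only integer bases.

\subsection*{Outline}

Section~\ref{s.prelim} fixes conventions. Section~\ref{s.orbit} builds the
automata of periodic sets in linear time. Section~\ref{s.char} characterises
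the DFAs, minimal or not, that accept u.p.\ sets, and Section~\ref{s.algo}
derives Theorem~\ref{t.main}. Sections~\ref{s.msdf} and~\ref{s.dim} prove
Theorems~\ref{t.msdf} and~\ref{t.dim}.

\section{Preliminaries}\label{s.prelim}

\subsection{On automata}

A DFA $\Ac$ has state set $Q$, initial state $i$ and final states $F$. The
state reached from $q$ by a word $u$ is written $q\cdot u$. We assume that
$\Ac$ is complete and that all its states are reachable; this can be arranged
in time $O(bn)$. Running times are deterministic and worst-case, on a
random-access machine with words of $O(\log(bn))$ bits.

\subsection{On strongly connected components}

A strongly connected component is \emph{terminal} if no transition leaves it.
Every state leads to a terminal component, and each terminal component contains
a circuit. We write $Q_\infty$ for the set of states reachable from a circuit.
It is closed under transitions and contains the terminal components. Each of
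its states is reached from $i$ by arbitrarily long words, and every word of
length $n=|Q|$ leads from $i$ into $Q_\infty$. The components and $Q_\infty$
are computed in time $O(bn)$~\cite{Tar72}.

\subsection{On integer bases}

We write $\val u$ for the value of a word $u$. Sections~\ref{s.orbit}
to~\ref{s.algo} use LSDF convention, so that
$\val{a_0\cdots a_{\ell-1}}=\sum_j a_jb^j$. As in~\cite{Mar,BMMR}, all automata
\emph{accept by value}: words of equal value are all accepted or all rejected.
(An LSDF automaton that accepts only words without trailing zeros is put in
this form by storing one more bit in each state.)

For a state $q$, define $f_q:\N\to\{0,1\}$ by
$f_q(\val u)=1\Leftrightarrow q\cdot u\in F$. Thus $f=f_i$ is the
characteristic function of the accepted set, and
\begin{equation}\label{e.kernel}
 f_{q\cdot u}(x)=f_q\big(b^{|u|}x+\val u\big).
\end{equation}

\subsection{On words}

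We use three classical facts. Searching for one word in another, and finding
the least period of a word, take linear time~\cite{KMP}. So does finding the
lexicographically least rotation of a word~\cite{Boo}. Finally, a word of
length at least $p+p'$ with periods $p$ and $p'$ has period
$\gcd(p,p')$~\cite{FW}.

\section{Automata accepting periodic sets}\label{s.orbit}

Let $\Pi$ be the set of periodic functions $g:\Z\to\{0,1\}$ whose least period
$p$ is coprime with~$b$. The \emph{word} of $g$ is $g(0)\cdots g(p-1)$.
Following~\eqref{e.kernel}, digits act on $\Pi$ by
\[
 (g\cdot a)(x)=g(bx+a).
\]
Let $b'$ be an inverse of $b$ modulo $p$. Then $g(x)=(g\cdot a)(b'(x-a))$.
Hence $g\cdot a$ also has least period $p$, and each digit permutes the
finitely many functions of least period $p$. Consequently the \emph{orbits}
$\Oc(g)=\{g\cdot u\mid u\in A_b^*\}$ partition $\Pi$, and each digit permutes
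each orbit.

The orbits are the atomic automata of~\cite{Mar}. The next lemma restates, in
our coordinates, their description there by a pair $(h,k)$.

\begin{lemma}\label{l.orbit}
Let $g\in\Pi$ have least period $p$. For $t\in\N$ and $s\in\Z/p\Z$, put
$g_{t,s}(x)=g(b^t(x+s))$. Let $k\geq1$ be least such that $g_{k,0}=g_{0,h}$ for
some $h$. Then $\Oc(g)$ consists of the $pk$ distinct functions $g_{t,s}$ with
$0\leq t<k$, and
\begin{equation}\label{e.orbit}
 g_{t,s}\cdot a=g_{t+1,\,b'(s+a)},\qquad g_{k,s}=g_{0,\,s+h}.
\end{equation}
\end{lemma}

\begin{proof}
The integer $k$ exists because some positive power of $b$ is $1$ modulo $p$.
Equations~\eqref{e.orbit} follow by substitution. They show that the listed
functions, which include $g=g_{0,0}$, form a set closed under the digits.
Conversely, $g_{t,s}=g\cdot u$ as soon as $b^{|u|}\equiv b^t$ and
$\val u\equiv b^ts$ modulo $p$, and such a word $u$ exists.

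Suppose that $g_{t,s}=g_{t',s'}$ with $0\leq t\leq t'<k$. As $x$ varies,
$y=b^t(x+s')$ runs through all residues modulo $p$, and
$g(y+b^t(s-s'))=g(b^{t'-t}y)$. The minimality of $k$ gives $t=t'$. That of $p$
then gives $s=s'$.
\end{proof}

\begin{example}
Let $b=2$ and let $g$ have word $11101$. The word of $g_{1,0}$ is $11110$,
which is the word of $g_{0,4}$. So $(h,k)=(4,1)$ and the orbit has five
elements.
\end{example}

The \emph{signature} of an orbit is the lexicographically least word of its
elements. Distinct orbits are disjoint, so they have distinct signatures.

\begin{proposition}\label{p.build}
Given the word of $g\in\Pi$ and an integer $m\geq p$, one can decide in time
$O(m)$ whether $|\Oc(g)|\leq m$. If so, one can compute in time $O(bm)$ the
signature of $\Oc(g)$, its transitions, their inverses, and the value at $0$ of
each of its elements. Given the word of an element of $\Oc(g)$, one can then
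locate this element in time $O(m)$.
\end{proposition}

\begin{proof}
For $t=1,2,\dots$, while $tp\leq m$, write down the word of $g_{t,0}$ and search
for it in $g(0)\cdots g(2p-1)$. Each round takes time $O(p)$. The first success
gives $k$ and $h$; if there is none, then $pk>m$. The transitions are given
by~\eqref{e.orbit}. For fixed $t$, the words of the $g_{t,s}$ are the rotations
of the word of $g_{t,0}$. The signature is therefore obtained from $k$ least
rotations, and an element is located by $k$ searches, each in time $O(p)$.
\end{proof}

In particular an atomic automaton can be built in time linear in its size. This
is the ``atomic construction'' problem, which the algorithm of~\cite{Mar}
avoids rather than solves in linear time.

\section{Structural characterisation}\label{s.char}

The next theorem takes the place of the conditions on components and embeddings
in~\cite{Mar}. It holds for every DFA.

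\begin{theorem}\label{t.char}
The automaton $\Ac$ accepts a u.p.\ set if and only if there is a map
$\gamma:Q_\infty\to\Pi$ such that, for all $q\in Q_\infty$:
\begin{enumerate}
\item[(P1)] $\gamma(q\cdot a)=\gamma(q)\cdot a$ for every digit $a$;
\item[(P2)] $q\cdot a\in F\Leftrightarrow\gamma(q\cdot a)(0)=1$ for every digit
$a\neq0$.
\end{enumerate}
In that case, for every terminal component $K$ and every $z\in K$, the
functions $f_z$ and $\gamma(z)$ agree on $\N$, and
$|\Oc(\gamma(z))|\leq|K|$.
\end{theorem}

\begin{proof}
\emph{Backward direction.} Let $q\in Q_\infty$ and $x\geq1$. Write $x=\val u$,
where $u$ ends with a nonzero digit. By (P2) and then (P1),
\begin{equation}\label{e.agree}
 f_q(x)=\gamma(q\cdot u)(0)=(\gamma(q)\cdot u)(0)=\gamma(q)(x).
\end{equation}
Every word $u$ of length $n$ leads into $Q_\infty$. Hence
$f(b^nx+\val u)=\gamma(i\cdot u)(x)$ for all $x\geq1$. If $p$ is a common period
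of the functions $\gamma(q)$, then $f$ has period $b^np$ from $b^n$ on.

\emph{Forward direction.} Let $f$ have period $P$ from $x_0$ on. Write
$P=P_1P_2$, where $P_1$ is coprime with $b$ and $P_2$ divides a power of $b$.
Given $q\in Q_\infty$, choose $u$ with $i\cdot u=q$, so long that $b^{|u|}$ is at
least $x_0$ and is divisible by $P_2$. By~\eqref{e.kernel},
$f_q(x+P_1)=f_q(x)$ for all $x\geq1$. So a unique $\gamma(q)\in\Pi$ agrees with
$f_q$ on the positive integers. For $x\geq1$ we have
\[
 \gamma(q\cdot a)(x)=f_q(bx+a)=(\gamma(q)\cdot a)(x),
\]
and (P1) follows because both sides are periodic. For $a\neq0$ we have
$f_q(a)=\gamma(q)(a)=\gamma(q\cdot a)(0)$, which is (P2).

\emph{Terminal components.} Since $z\cdot1\in K$, there is a word $u$ beginning
with $1$ such that $z\cdot u=z$. For every $x\geq0$ the integer
$b^{|u|}x+\val u$ is positive. Equations~\eqref{e.kernel} and~\eqref{e.agree},
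with (P1), give $f_z(x)=(\gamma(z)\cdot u)(x)=\gamma(z)(x)$. Finally, (P1) gives
$\Oc(\gamma(z))=\gamma(K)$.
\end{proof}

\section{Deciding periodicity in linear time}\label{s.algo}

\subsection{The algorithm}

The algorithm computes the only possible map $\gamma$ and then checks it.

\paragraph{Step 1 (Sampling).}
For each terminal component $K$, put $m=|K|$ and pick a state $z_K\in K$.
Compute the word $W=f_{z_K}(0)\cdots f_{z_K}(2m-1)$ and its least period $p$.
Reject if $p>m$ or $\gcd(p,b)\neq1$. Otherwise, let $g_K\in\Pi$ be the function
whose word is the prefix of $W$ of length $p$. Reject if $|\Oc(g_K)|>m$.

\paragraph{Step 2 (Identification).}
Group the terminal components according to the signature of $\Oc(g_K)$. Build
one copy of each orbit, and let $\Gc$ be the union of these copies. Locate each
$g_K$ in $\Gc$. Distinct states of $\Gc$ are distinct elements of $\Pi$, and
each digit permutes $\Gc$.

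\paragraph{Step 3 (Propagation).}
Set $\varphi(z_K)=g_K$ for all $K$. Traverse $Q_\infty$ backwards from the
states $z_K$. When a state $q$ is first discovered, through a transition
$q\cdot a=q'$, let $\varphi(q)$ be the unique state of $\Gc$ such that
$\varphi(q)\cdot a=\varphi(q')$. This defines $\varphi$ on all of $Q_\infty$.

\paragraph{Step 4 (Verification).}
Accept if $\varphi$ satisfies (P1) and (P2), and reject otherwise.

\subsection{Correctness and complexity}

\begin{proposition}
The algorithm accepts if and only if $\Ac$ accepts a u.p.\ set. It runs in time
$O(bn)$.
\end{proposition}

\begin{proof}
If the algorithm accepts, Theorem~\ref{t.char} applies with $\gamma=\varphi$.

Conversely, suppose that the accepted set is u.p., and let $\gamma$ be given by
Theorem~\ref{t.char}. Fix $K$, and let $p_0$ be the least period of
$\gamma(z_K)$. Then $p_0\leq|\Oc(\gamma(z_K))|\leq m$, and $p_0$ is a period of
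$W$. So $p\leq p_0$, and $\gcd(p,p_0)$ is a period of $W$. Thus $p$ divides
$p_0$. It follows that $p$ is a period of $\gamma(z_K)$, so $p=p_0$ and
$g_K=\gamma(z_K)$. In particular Step~1 does not reject. Digits act injectively
on $\Pi$, so (P1) and an induction along the traversal of Step~3 give
$\varphi=\gamma$. Hence Step~4 accepts.

It remains to bound the time. To compute $W$, let $T_j[x]$ be the state reached
from $z_K$ by the word of length $j$ and value $x$. Then
$T_{j+1}[x+ab^j]=T_j[x]\cdot a$. We stop at the first $j$ with $b^j\geq2m$, so
the tables have total size $O(bm)$. By Proposition~\ref{p.build}, all the other
work on $K$ in Steps~1 and~2 also takes time $O(bm)$. The signatures are binary
words of total length at most $n$, and are grouped by inserting them in a trie.
The terminal components are disjoint, so Steps~1 and~2 take time $O(bn)$.
Steps~3 and~4 spend constant time per transition.
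\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t.main}]
For the lower bound, let $n\geq4$. Take non-final states $q\in\Z/(n-2)\Z$, with
$0$ initial and $q\cdot a=q+1$ for all $a$. Add a non-final sink, and a final
state $t$ that loops on $0$ and goes to the sink on the other digits. This
input accepts $\emptyset$, which is u.p.

Now redirect to $t$ a single transition $(q,a)$ with $a\neq0$. An integer is
then accepted when its leading digit is an $a$ in a position congruent to $q$
modulo $n-2$, and no other such position carries an $a$. This set is infinite
and has density zero, so it is not u.p. A correct algorithm run on the first
input must therefore read all these $(b-1)(n-2)$ transitions.
\end{proof}

\section{Reading the most significant digit first}\label{s.msdf}

From now on we use MSDF convention. In this section $\Ac$ is minimal, so
$i\cdot0=i$. Let $\sigma(x)$ be the state reached by the words of value $x$;
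thus $\sigma(b^{|w|}x+\val w)=\sigma(x)\cdot w$. We still write $f$ for the
characteristic function of the accepted set.

\subsection{Structural characterisation}

Two states are \emph{ultimately equivalent}, written $q\approx q'$, if
$q\cdot w=q'\cdot w$ for all sufficiently long words $w$. Let
$Q^+=\{\sigma(x)\mid x\geq1\}$, and let $k\geq1$ be the number of states of
$Q^+$ that lie on a circuit labelled only by $0$. The next statement is in
substance that of~\cite{BMMR}; we prove it in the form we need.

\begin{proposition}\label{p.msdf}
The accepted set is u.p.\ if and only if there is a map
$\rho:Q^+\to\Z/k\Z$ such that $\rho(\sigma(x))=x\bmod k$ for all $x\geq1$, and
any two states with the same image are ultimately equivalent.
\end{proposition}

\begin{proof}
Suppose that $\rho$ exists. For some $j$, we have
$\sigma(x)\cdot w=\sigma(x+k)\cdot w$ for all $x\geq1$ and all $w$ of
length~$j$. So $f$ has period $kb^j$ from $b^j$ on.

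Conversely, let $f$ eventually agree with a periodic function of least period
$P$. Let $P_1$ be the largest divisor of $P$ coprime with $b$, and let
$x,y\geq1$. By minimality of $\Ac$, we have $\sigma(x)\approx\sigma(y)$ if and
only if, for all large $j$,
\[
 f(b^jx+r)=f(b^jy+r)\qquad(0\leq r<b^j).
\]
For large $j$ this says that $P$ divides $b^j(x-y)$, that is,
$x\equiv y\pmod{P_1}$. So the $\approx$-classes of $Q^+$ correspond to the
residues modulo $P_1$, and it remains to see that $k=P_1$.

The digit $0$ permutes these classes, since it multiplies residues by $b$. Some
nonempty word of $0^*$ therefore maps each class into itself, and each class
contains a state on a $0$-circuit. Two such states in one class are both fixed
by arbitrarily long words $0^j$, so they are equal.
\end{proof}

\subsection{Verifying ultimate equivalence}

The relation $\approx$ can be computed in time $O(bn\log n)$ \cite{BC,HM}. We
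only need to test given pairs. Like the equivalence test of Hopcroft and
Karp~\cite{HK}, our test uses a union--find structure on states. It differs in
that two classes are united only \emph{after} their successors have been
treated.

\begin{lemma}\label{l.merge}
Given a complete DFA over $A_b$ with $n$ states and a list of at most $n$ pairs
of states, one can decide in time $O(bn\,\alpha(n))$ whether all the listed
pairs are ultimately equivalent.
\end{lemma}

\begin{proof}
Maintain an equivalence $E$ on states, initially equality, and call the
following procedure on each listed pair.
\begin{quote}
$\textsc{Merge}(q,q')$: if $q\mathrel Eq'$, return. Otherwise the call is
\emph{active}: call $\textsc{Merge}(q\cdot a,q'\cdot a)$ for every digit $a$,
and then unite the classes of $q$ and $q'$.
\end{quote}
Answer no as soon as the $n$-th active call begins, and yes if this never
happens. There are $O(bn)$ calls, which gives the stated time~\cite{Tar75}.

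When $q$ and $q'$ are united, their successors by each digit are already
related by $E$. By induction, $E$ is at all times contained in $\approx$ and is
a congruence: $r\mathrel Er'$ implies $(r\cdot a)\mathrel E(r'\cdot a)$. Hence a
positive answer is correct.

Suppose now that all listed pairs are ultimately equivalent, and run the
procedure with no limit on the number of calls. Every call is then on an
ultimately equivalent pair, and the recursion terminates. We claim that every
active call ends by uniting two \emph{distinct} classes. There are then at most
$n-1$ active calls, and the answer is yes.

Consider an active call on $(q,q')$, and let $E_0$ be the value of $E$ when it
begins. Define equivalences $E_j$ by
\[
 r\mathrel{E_j}r'\iff(r\cdot w)\mathrel{E_0}(r'\cdot w)
 \text{ for all $w$ of length $j$}.
\]
Since $E_0$ is a congruence, $E_0\subseteq E_1\subseteq\cdots$. Let $j$ be least
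such that $q\mathrel{E_j}q'$. It exists because $q\approx q'$, and $j\geq1$
because the call is active. Every nested call is on a pair
$(q\cdot w,q'\cdot w)$ with $w$ nonempty, and such a pair lies in $E_{j-1}$. So
$E\subseteq E_{j-1}$ when the nested calls have returned. As
$(q,q')\notin E_{j-1}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.msdf}]
Compute $Q^+$ and $k$ in time $O(bn)$. The first requirement on $\rho$ in
Proposition~\ref{p.msdf} amounts to the equations
\[
 \rho(i\cdot a)=a\quad(a\neq0),\qquad
 \rho(q\cdot a)=b\rho(q)+a\quad(q\in Q^+,\ a\in A_b).
\]
One traversal either finds their unique solution or shows that there is none,
in which case we reject. Choose a representative in each fibre of $\rho$, pair
every state of $Q^+$ with the representative of its fibre, and apply
Lemma~\ref{l.merge}.
\end{proof}

\section{Higher dimension and nondeterminism}\label{s.dim}

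Fix $d$, let $A=A_b^d$, and write $|x|$ for the maximum norm. Cubes such as
$[0,b^j)^d$ denote sets of integer points. A subset of $\Z^d$ is
\emph{definable} if it is first-order definable in $\langle\Z,<,+\rangle$. For
subsets of $\N^d$ this is Presburger definability, and for subsets of $\N$ it is
ultimate periodicity. A function with finite range is definable if its fibres
are. A \emph{section} is obtained by fixing one coordinate. We use the
following form of Muchnik's criterion, which is also stated
in~\cite[Section~2]{DR}.

\begin{theorem*}[Muchnik~\cite{Muc}]
A set $X\subseteq\Z^d$ is definable if and only if all its sections are
definable and some finite set $V\subseteq\Z^d\setminus\{0\}$ has the following
property. For every $R$, and for all but finitely many $x\in\Z^d$, there is
$v\in V$ such that $y\in X\Leftrightarrow y+v\in X$ whenever $y$ and $y+v$ both
lie in $x+[-R,R]^d$.
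\end{theorem*}

\subsection{The reduced configuration}

To allow induction on $d$, we replace final states by a colouring $\tau$ of the
states. We assume that $i\cdot0=i$. This is no restriction for a DFA that
accepts by value: $i$ and $i\cdot0$ accept the same language, so that transition
may be redirected. The automaton defines $\sigma:\N^d\to Q$ by $\sigma(0)=i$ and
$\sigma(bx+a)=\sigma(x)\cdot a$. We ask whether $f=\tau\circ\sigma$ is
definable.

Write $q\sim q'$ if $\tau(q\cdot w)=\tau(q'\cdot w)$ for all but finitely many
words $w$. Then $q\sim q'$ if and only if $q\cdot a\sim q'\cdot a$ for all
$a\in A$. Let $C$ consist of the $\sim$-classes and one more element $\bot$, with
$\bot\cdot a=\bot$. The letters act on $C$, and
\begin{equation}\label{e.inj}
 (\forall a\in A\quad\kappa\cdot a=\kappa'\cdot a)\ \Longrightarrow\
 \kappa=\kappa'\qquad(\kappa,\kappa'\in C).
\end{equation}
Define $c:\Z^d\to C$ as follows: $c(x)$ is the class of $\sigma(x)$ if
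$x\in\N^d$, and $c(x)=\bot$ otherwise. Call a map $g:\Z^d\to C$
\emph{self-similar} if
\[
 g(bx+a)=g(x)\cdot a\qquad(x\in\Z^d,\ a\in A).
\]
The map $c$ is self-similar, because $bx+a\in\N^d$ exactly when $x\in\N^d$.

\begin{lemma}\label{l.reduce}
The function $f$ is definable if and only if $c$ is.
\end{lemma}

\begin{proof}
For a large fixed $j$ and for $r\in[0,b^j)^d$, the value $f(b^jx+r)$ depends only
on $c(x)$ and $r$. So $f$ is definable if $c$ is. Conversely, two states that
give the same colours on all words of length less than $|Q|$ do so on all
words. Hence, on $\N^d$, the value $c(x)$ is determined by the finitely many
values $f(b^{|w|}x+\val w)$ with $|w|<|Q|$.
\end{proof}

\begin{definition}
A \emph{block} is a map $B:\{0,1\}^d\to C$. There are $N=|C|^{2^d}$ blocks. The
block of a map $g$ \emph{at} $y$ is $e\mapsto g(y+e)$. A block is
\emph{recurrent} if it is the block of $c$ at infinitely many points.

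For $j\geq0$, define $B^{(j)}:[0,2b^j)^d\to C$ by
$B^{(j)}(b^je+\val w)=B(e)\cdot w$, where $|w|=j$. A vector $v$ is a
\emph{period of $B$} if $B^{(j)}(x)=B^{(j)}(x+v)$ for all $j$ and all $x$ such
that both sides are defined.
\end{definition}

If $g$ is self-similar and has block $B$ at $y$, then
\begin{equation}\label{e.expand}
 g(b^jy+x)=B^{(j)}(x)\qquad(x\in[0,2b^j)^d).
\end{equation}

\subsection{Short periods}

A \emph{period} of a map $g:\Z^d\to C$ is a vector $z$ with $g(x+z)=g(x)$ for
all $x$. The periods form a group.

\begin{lemma}\label{l.limit}
Let $g:\Z^d\to C$ be definable. Every sequence in $\Z^d$ has a subsequence
$z_1,z_2,\dots$ for which there is a definable map $g'$ such that:
\begin{enumerate}
\item[(i)] for all $x\in\Z^d$ and all integers $t\geq1$, we have
$g(x+t(z_\ell-z_1))=g'(x)$ for all large $\ell$;
\item[(ii)] every $z_\ell-z_1$ is a period of $g'$.
\end{enumerate}
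\end{lemma}

\begin{proof}
By quantifier elimination, $g(x)$ is determined by the residue of $x$ modulo
some integer $p$, and by the truth values of finitely many inequalities
$\lambda(x)\geq m$, where the $\lambda$ are integer linear forms. Choose the
subsequence so that $z_\ell$ is constant modulo $p$, and so that each
$\lambda(z_\ell)$ is constant, tends to $+\infty$, or tends to $-\infty$. In the
description of $g$, keep the inequalities of the first kind. Replace those of
the second kind by \emph{true} and those of the third by \emph{false}. The
resulting map $g'$ has both properties.
\end{proof}

\begin{lemma}\label{l.rigid}
If $g:\Z^d\to C$ is definable, there is an integer $R$ such that every $z$ that
satisfies $g(x+z)=g(x)$ for all $|x|\leq R$ is a period of $g$.
\end{lemma}

\begin{proof}
Otherwise there are vectors $z_\ell$, none of them a period, such that for each
$x$ we have $g(x+z_\ell)=g(x)$ for large $\ell$. Pass to a subsequence as in
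Lemma~\ref{l.limit}. By~(i), $g(x)=g'(x+z_1)$ for all $x$. By~(ii), each
$z_\ell-z_1$ is then a period of $g$. So $g(x+z_1)=g(x+z_\ell)=g(x)$ for large
$\ell$. Thus $z_1$ is a period, a contradiction.
\end{proof}

\begin{proposition}\label{p.short}
Let $g:\Z^d\to C$ be definable and self-similar. If $g$ has a nonzero period,
then it has a period $v$ with $0<|v|\leq N$.
\end{proposition}

\begin{proof}
Let $v_0\neq0$ be a period, and let $R$ be given by Lemma~\ref{l.rigid}. Choose
$j$ with $b^j\geq\max(2R,|v_0|)$. For $t\in\N$, put
\[
 y_t=\Big\lfloor\frac{tv_0-(R,\dots,R)}{b^j}\Big\rfloor ,
\]
rounding each coordinate. Then
$tv_0+[-R,R]^d\subseteq b^jy_t+[0,2b^j)^d$.

The sequence $(y_t)$ is unbounded and $|y_{t+1}-y_t|\leq1$. Its first $N+1$
distinct values are therefore within distance $N$ of each other. At two of
them, say $y_t$ and $y_t+v$, the map $g$ has the same block; here
$0<|v|\leq N$. By~\eqref{e.expand},
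\[
 g(x+tv_0+b^jv)=g(x+tv_0)=g(x)\qquad(|x|\leq R).
\]
By the choice of $R$, the vector $tv_0+b^jv$ is a period, and hence so is
$b^jv$. By self-similarity, $g(x+v)\cdot w=g(x)\cdot w$ for all $x$ and all words
$w$ of length $j$. Applying~\eqref{e.inj} $j$ times gives $g(x+v)=g(x)$.
\end{proof}

\subsection{Structural characterisation}

For $1\leq\ell\leq d$, let $c_\ell$ be the restriction of $c$ to
$\{x\in\N^d\mid x_\ell=0\}$, viewed as a function on $\N^{d-1}$.

\begin{theorem}\label{t.crit}
The function $f$ is definable if and only if:
\begin{enumerate}
\item[(D1)] $c_1,\dots,c_d$ are definable;
\item[(D2)] every recurrent block has a period $v$ with $0<|v|\leq N$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{l.reduce} we may replace $f$ by $c$.

\emph{Backward direction.} We apply Muchnik's criterion to each fibre of $c$. A
section $x_\ell=m$ with $m<0$ is constant. If $m\geq0$, take $j$ with $b^j>m$.
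Each point of the section is $b^jy+\val w$ with $|w|=j$ and $y_\ell=0$, and the
value of $c$ there is $c(y)\cdot w$. So the section is definable by (D1).

Let $V=\{v\mid0<|v|\leq N\}$. Given $R$, choose $j$ with $b^j\geq2R$. Every cube
$x+[-R,R]^d$ lies in some cube $b^jy+[0,2b^j)^d$. Only finitely many points $y$
carry a block that is not recurrent. So, for all but finitely many $x$,
condition (D2) and~\eqref{e.expand} provide the required $v\in V$.

\emph{Forward direction.} Let $c$ be definable; then (D1) is clear. Let $B$ be
the block of $c$ at infinitely many distinct points. Apply Lemma~\ref{l.limit}
to $c$ and these points, and let $z_1,z_2,\dots$ and $g'$ be the result. The map
$g'$ is definable, has the nonzero period $z_2-z_1$, and has block $B$ at $z_1$.
It is also self-similar. Indeed, using~(i) with $t=b$ and then with $t=1$, we
get for large $\ell$
\[
 g'(bx+a)=c\big(b(x+z_\ell-z_1)+a\big)=c(x+z_\ell-z_1)\cdot a=g'(x)\cdot a .
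\]
By Proposition~\ref{p.short}, $g'$ has a period $v$ with $0<|v|\leq N$.
By~\eqref{e.expand}, $v$ is a period of $B$.
\end{proof}

\subsection{Decision algorithm}

\begin{proof}[Proof of Theorem~\ref{t.dim}(i)]
We prove the statement for coloured automata by induction on $d$; the case
$d=0$ is trivial. Since $\NL$ is closed under complement~\cite{Imm,Sze}, it is
closed under any fixed number of nested logarithmic-space oracle computations.
It therefore suffices to reduce each step to reachability in a graph of
polynomial size. Note that $N\leq(|Q|+1)^{2^d}$ is polynomial.

\emph{The set $C$.} Let the letters act on $Q\times Q$ componentwise. Then
$q\not\sim q'$ if and only if $(q,q')$ leads to a circuit that leads to a pair
of differently coloured states. This gives $C$ and the action of the letters on
it.

\emph{Condition (D1).} Keep only the letters $a$ with $a_\ell=0$, and colour each
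state by its $\sim$-class. This is an automaton for $c_\ell$ in dimension $d-1$,
to which the induction hypothesis applies.

\emph{Recurrent blocks.} The block of $c$ at $by+a$ is determined by $a$ and the
block at $y$. Indeed, if $a+e=be'+a'$ with $e'\in\{0,1\}^d$ and $a'\in A$, then
$c(by+a+e)=c(y+e')\cdot a'$. This defines a transition graph on blocks. Put
$Y=[-b,b)^d\setminus\{-1,0\}^d$. Iterating $y\mapsto\lfloor y/b\rfloor$ shows
that every point outside $\{-1,0\}^d$ is uniquely of the form $b^{|w|}y+\val w$
with $y\in Y$. Hence a block is recurrent if and only if it is reachable from a
circuit that is itself reachable from the block of $c$ at some $y\in Y$.

\emph{Periods of a block $B$.} Consider the graph on $C\times C\times\Z^d$ with
edges
\[
 (\kappa,\kappa',u)\longrightarrow
 (\kappa\cdot a,\ \kappa'\cdot a',\ bu+a'-a)\qquad(a,a'\in A).
\]
Take as sources the triples $(B(e),B(e'),e'-e)$ with $e,e'\in\{0,1\}^d$. The
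vertices reached in $j$ steps are exactly the triples
$(B^{(j)}(x),B^{(j)}(x'),x'-x)$ with $x,x'\in[0,2b^j)^d$. So $v$ is a period of
$B$ if and only if no triple $(\kappa,\kappa',v)$ with $\kappa\neq\kappa'$ is
reachable. For $u\neq0$ we have $|bu+a'-a|\geq b|u|-(b-1)\geq|u|$, so the norm
of the third component never decreases. To test a vector $v$ with $|v|\leq N$,
we may thus keep only the polynomially many vertices with $|u|\leq N$.

Running through all blocks and all such $v$ decides (D2), and
Theorem~\ref{t.crit} concludes the proof.
\end{proof}

\subsection{Nondeterministic automata}

\begin{proof}[Proof of Theorem~\ref{t.dim}(ii) and of Theorem~\ref{t.nfa}]
\emph{Membership.} An NFA can be reversed at no cost, so we may assume MSDF
convention. The subset automaton has $2^n$ states, and any entry of its
transition table is computable in polynomial space. We run the $\NL$ algorithm
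of part~(i) on it, recomputing entries when they are needed. This uses
nondeterministic polynomial space, which is $\PS$~\cite{Sav}.

\emph{Hardness.} It suffices to treat $d=1$, since $S\times\N^{d-1}$ is definable
exactly when $S$ is. Deciding whether an NFA over $\{0,1\}$ accepts every word
is $\PS$-complete~\cite{MeS}. Let $L$ be the language of such an NFA. Let $\mu$
be the morphism $0\mapsto10$, $1\mapsto11$, and put
\[
 H=0^*\{10,11\}^*1\,0^*,\qquad
 M=(A_b^*\setminus H)\ \cup\ 0^*\mu(L)\,1\,0^*.
\]
An NFA for $M$ can be built in polynomial time. Deleting the zeros at both ends
of a word of $H$ leaves $\mu(w)1$ for a unique $w$. Hence
\[
 A_b^*\setminus M=0^*\,\mu\big(\{0,1\}^*\setminus L\big)\,1\,0^*.
\]
In particular the NFA for $M$ accepts by value with either convention.

If $L=\{0,1\}^*$, it accepts $\N$. Otherwise it rejects infinitely many integers,
namely a positive integer and all its products by powers of $b$. The rejected
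integers have density zero, because $H$ contains at most $(j+1)^22^{j/2}$ words
of length $j$. An infinite set of density zero is not u.p., and neither is its
complement.
\end{proof}

\section{Conclusion and future work}

With LSDF convention, the two questions on the hypotheses of~\cite{Mar} are now
settled. Honkala's problem has time complexity $\Theta(bn)$ for arbitrary
deterministic automata, and is $\PS$-complete for nondeterministic ones.

With MSDF convention our results fall short of a linear bound in two ways.
Theorem~\ref{t.msdf} keeps a factor $\alpha(n)$, and it still assumes
minimality. In a non-minimal automaton, two distinct states may accept the same
language without being ultimately equivalent, and the recursion of
Lemma~\ref{l.merge} then need not terminate. For such inputs the best bound we
know remains the $O(bn\log n)$ of~\cite{BMMR}.

In higher dimension, the degree of the polynomial in Theorem~\ref{t.dim}(i) grows
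with $d$. We leave open whether, as in Leroux's theorem, it can be made
independent of $d$.

\begin{thebibliography}{99}\small

\bibitem{BC} M.-P. B\'eal and M. Crochemore. Minimizing local automata.
\emph{Proc. ISIT 2007}, 1376--1380.

\bibitem{BCFR} J. Bell, \'E. Charlier, A. S. Fraenkel and M. Rigo. A decision
problem for ultimately periodic sets in nonstandard numeration systems.
\emph{Internat. J. Algebra Comput.} 19 (2009), 809--839.

\bibitem{BMMR} B. Boigelot, I. Mainz, V. Marsault and M. Rigo. An efficient
algorithm to decide periodicity of $b$-recognisable sets using MSDF convention.
\emph{Proc. ICALP 2017}, LIPIcs 80, 118:1--118:14.

\bibitem{Boo} K. S. Booth. Lexicographically least circular substrings.
\emph{Inform. Process. Lett.} 10 (1980), 240--242.

\bibitem{Cob} A. Cobham. On the base-dependence of sets of numbers recognizable
by finite automata. \emph{Math. Systems Theory} 3 (1969), 186--192.

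\bibitem{Dur} F. Durand. Decidability of the HD0L ultimate periodicity problem.
\emph{RAIRO Theor. Inform. Appl.} 47 (2013), 201--214.

\bibitem{DR} F. Durand and M. Rigo. Multidimensional extension of the
Morse--Hedlund theorem. \emph{European J. Combin.} 34 (2013); arXiv:1109.5801.

\bibitem{FW} N. J. Fine and H. S. Wilf. Uniqueness theorems for periodic
functions. \emph{Proc. Amer. Math. Soc.} 16 (1965), 109--114.

\bibitem{GS} S. Ginsburg and E. H. Spanier. Semigroups, Presburger formulas, and
languages. \emph{Pacific J. Math.} 16 (1966), 285--296.

\bibitem{HM} M. Holzer and A. Maletti. An $n\log n$ algorithm for
hyper-minimizing a (minimized) deterministic automaton. \emph{Theoret. Comput.
Sci.} 411 (2010).

\bibitem{Hon} J. Honkala. A decision method for the recognizability of sets
defined by number systems. \emph{RAIRO Theor. Inform. Appl.} 20 (1986),
395--403.

\bibitem{Hop} J. E. Hopcroft. An $n\log n$ algorithm for minimizing states in a
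finite automaton. In \emph{Theory of Machines and Computations}, Academic Press,
1971, 189--196.

\bibitem{HK} J. E. Hopcroft and R. M. Karp. A linear algorithm for testing
equivalence of finite automata. Technical report, Cornell University, 1971.

\bibitem{Imm} N. Immerman. Nondeterministic space is closed under
complementation. \emph{SIAM J. Comput.} 17 (1988), 935--938.

\bibitem{KMP} D. E. Knuth, J. H. Morris and V. R. Pratt. Fast pattern matching in
strings. \emph{SIAM J. Comput.} 6 (1977), 323--350.

\bibitem{Ler05} J. Leroux. A polynomial time Presburger criterion and synthesis
for number decision diagrams. \emph{Proc. LICS 2005}, 147--156.

\bibitem{Ler06} J. Leroux. Least significant digit first Presburger automata.
arXiv:cs/0612037, 2006.

\bibitem{Mar} V. Marsault. An efficient algorithm to decide periodicity of
$b$-recognisable sets using LSDF convention. \emph{Log. Methods Comput. Sci.}
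15(3) (2019), 8:1--8:30; arXiv:1708.06228.

\bibitem{MS} V. Marsault and J. Sakarovitch. Ultimate periodicity of
$b$-recognisable sets: a quasilinear procedure. \emph{Proc. DLT 2013};
arXiv:1301.2691.

\bibitem{MeS} A. R. Meyer and L. J. Stockmeyer. The equivalence problem for
regular expressions with squaring requires exponential space. \emph{Proc. SWAT
1972}, 125--129.

\bibitem{Mit} I. Mitrofanov. A proof for the decidability of HD0L ultimate
periodicity. arXiv:1110.4780, 2011.

\bibitem{Muc} A. A. Muchnik. The definable criterion for definability in
Presburger arithmetic and its applications. \emph{Theoret. Comput. Sci.} 290
(2003), 1433--1444.

\bibitem{Sav} W. J. Savitch. Relationships between nondeterministic and
deterministic tape complexities. \emph{J. Comput. System Sci.} 4 (1970),
177--192.

\bibitem{Sze} R. Szelepcs\'enyi. The method of forced enumeration for
nondeterministic automata. \emph{Acta Inform.} 26 (1988), 279--284.

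\bibitem{Tar72} R. E. Tarjan. Depth-first search and linear graph algorithms.
\emph{SIAM J. Comput.} 1 (1972), 146--160.

\bibitem{Tar75} R. E. Tarjan. Efficiency of a good but not linear set union
algorithm. \emph{J. ACM} 22 (1975), 215--225.

\end{thebibliography}
\end{document}
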